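# The inviscid limit of the Korteweg–de Vries–Burgers equation in $H^{-1}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the vanishing viscosity limit of the Korteweg–de Vries–Burgers equation on the real line and on the circle. For data of any size in $H^s$, $-1\le s<0$, we prove that the solutions converge in $H^s$ to those of the Korteweg–de Vries equation (KdV) on every bounded time interval. The exponent $-1$ is optimal. This improves the result of Guo and Wang (2009), which requires $s>-\frac34$ on the line, and it passes the regularity at which the KdV flow ceases to be uniformly continuous. The result also holds for dissipation of any order, including fractional viscosity and the Kuramoto–Sivashinsky term. The proof uses an iterated Bäcklund transformation, and in outline resembles the scheme used by G. Li for the singular limits of the intermediate long wave equation.

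*Keywords:* KdV–Burgers equation, inviscid limit, low regularity, Miura map, Bäcklund transformation.

## 1. Introduction

### 1.1. Background

The KdV equation describes long waves in a medium without losses. If weak dissipation is kept in its derivation, one obtains the KdV–Burgers equation, a model for undular bores and plasma waves [Jo, OS]. Using KdV for a real medium thus amounts to sending the viscosity to zero. For smooth data an energy estimate justifies this step. We ask how rough the data may be.

The well-posedness theories of the two equations end at the same space. KdV is globally well-posed in $H^{-1}$, by Kappeler–Topalov [KT] on the circle and Killip–Vişan [KV] on the line. KdV–Burgers is globally well-posed in $H^s$ for $s>-1$ by Molinet–Ribaud [MR], and in $H^{-1}$ by Molinet–Vento [MV1, MV2]. Below $H^{-1}$, neither flow extends continuously [M1, M2, MV1, MV2].

The inviscid limit is known only in a smaller range. The best result we know of is that of Guo–Wang [GW], who proved convergence in $H^s(\mathbb R)$ for $s>-\frac34$ by a contraction argument that is uniform in the viscosity. Such an argument cannot go below $-\frac34$ on the line or below $-\frac12$ on the circle, because the KdV flow is not uniformly continuous on bounded sets there [CCT]. The exponent $-\frac34$ also appears in the recent KdV limit for the Fermi–Pasta–Ulam lattice [KL].

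In the remaining range, the two theories use incompatible tools. The viscous theory needs parabolic smoothing, which disappears in the limit. The KdV theory needs complete integrability, which viscosity destroys. It is also not enough that the viscous term tends to zero as a distribution. On the circle, $u^2$ has no meaning for $u\in C_tH^{-1}$, and Christ [Ch] showed that limits of smooth solutions with weakly vanishing forcing are not unique when $s<0$.

In this paper we prove the inviscid limit in $H^{-1}$. Related singular limits are treated in Li's work [Li] on the deep-water and shallow-water limits of the intermediate long wave equation. There, the solutions and their high-frequency tails are first bounded uniformly in the depth. The equation is then treated as a perturbation of its limit, solutions are compared in a weaker norm, and the tail bounds restore the original norm. When the perturbation is singular, a frequency-truncated problem is inserted, and the limit in the depth is taken before the truncation is removed. Our argument has a similar outline. Such a truncation does not serve here, since no difference estimate is available in $H^{-1}$ to remove it.

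### 1.2. The KdV–Burgers equation

Let $\mathcal M=\mathbb R$ or $\mathbb T=\mathbb R/\mathbb Z$. The KdV–Burgers equation for a real function $u$ is
$$\partial_tu+\partial_x^3u-\varepsilon\partial_x^2u=6u\partial_xu,\qquad t>0,\ x\in\mathcal M. \tag{1.1}$$
For $\varepsilon=0$ it is KdV. We write $H^\infty=\bigcap_jH^j(\mathcal M)$.

**Lemma 1.1** (Fixed $\varepsilon$ well-posedness).

(i) [KT, KV] *KdV has global smooth solutions for data in $H^\infty$. Their flow extends to a jointly continuous map $(t,u_0)\mapsto\Phi_t(u_0)$ from $\mathbb R\times H^{-1}$ to $H^{-1}$.*

(ii) [MV1, MV2] *For $\varepsilon>0$, equation (1.1) is globally well-posed in $H^{-1}$, and its solutions belong to $C([0,\infty);H^{-1})\cap C((0,\infty);H^\infty)$.*

The papers [MV1, MV2] normalise the viscosity to be one. We quote (ii) only to know that solutions exist; no step of our proofs uses it.

### 1.3. Inviscid limit of the generalised equation

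More generally, we consider
$$\partial_tu=X(u)-\varepsilon Au,\qquad X(u):=-\partial_x^3u+6u\partial_xu,\qquad 0\le\varepsilon\le1. \tag{1.2}$$
Here $A$ is a Fourier multiplier whose symbol satisfies $m(-\xi)=\overline{m(\xi)}$. We assume that, for some $a\ge0$, $\beta\ge0$ and $C_0\ge1$,
$$|m|\le C_0\,\omega^2,\qquad \operatorname{Re}m\ge C_0^{-1}\omega^2-C_0\beta^2,\qquad\text{where }\omega(\xi)=|\xi|^a+\beta . \tag{1.3}$$
Equation (1.1) corresponds to $m=\xi^2$, with $a=1$ and $\beta=0$. Other examples are the fractional viscosities $|\xi|^{2a}$, the Kuramoto–Sivashinsky symbol $\xi^4-\xi^2$, and all bounded symbols.

A *solution* of (1.2) on $[0,T]$ is a function
$$u\in C([0,T];H^{-1})\cap C^1((0,T];H^\infty)$$
that satisfies the equation for $t>0$. Every datum in $H^\infty$ has a global solution (Lemma 3.3). For (1.1) with $\varepsilon>0$, so does every datum in $H^{-1}$.

A bounded set $Q\subset H^s$ is *equicontinuous* if $\sup_{q\in Q}\|P_{>K}q\|_{H^s}\to0$ as $K\to\infty$, where $P_{>K}$ is the projection onto frequencies $|\xi|>K$. Compact sets are equicontinuous.

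### 1.4. Main results

The argument has two steps.

**Step 1: Uniform control of the solutions.** For large $\kappa$ we solve the Riccati equation $w'+2\kappa w+w^2=u$. The norm $\|w\|_{L^2}$ is conserved by KdV, and it measures the $H^{-1}$ size of $u$ above frequency $\kappa$. We show that $A$ is dissipative for this nonlinear quantity. Varying $\kappa$ gives uniform bounds and uniform tails. It also shows that the total dissipation at the $H^{-1}$ level tends to zero with $\varepsilon$.

**Step 2: Convergence of the dynamics.** We compare $u(t)$ with $S_\kappa^n(u(0))$, where $S_\kappa$ is a Bäcklund transformation followed by a translation and $n=\lfloor12\kappa^3t\rfloor$. The map $S_\kappa$ commutes with KdV and approximates its flow over the time $1/(12\kappa^3)$. For fixed $\kappa$, the contribution of $\varepsilon Au$ to the comparison is bounded by the dissipation of Step 1. We therefore let $\varepsilon\to0$ first and $\kappa\to\infty$ afterwards.

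**Theorem 1.2** (Inviscid theory). *Let $\mathcal M=\mathbb R$ or $\mathbb T$, and assume (1.3). Let $-1\le s<0$ and $T>0$, and let $Q\subset H^s(\mathcal M)$ be bounded and equicontinuous. Denote by $\mathcal U_\varepsilon$ the set of solutions of (1.2) on $[0,T]$ with $u(0)\in Q$.*

(i) *The set $\{u(t):u\in\mathcal U_\varepsilon,\ 0\le\varepsilon\le1,\ 0\le t\le T\}$ is bounded and equicontinuous in $H^s$. If $\beta=0$, this holds uniformly in $T$.*

(ii) *We have*
$$\lim_{\varepsilon\to0}\ \sup_{u\in\mathcal U_\varepsilon}\ \sup_{0\le t\le T}\|u(t)-\Phi_t(u(0))\|_{H^s}=0 .$$

The data may also vary with the viscosity.

**Corollary 1.3** (Convergence with different initial data). *Let $-1\le s<0$. Let $u_\varepsilon$ solve (1.2) on $[0,T]$, and suppose that $u_\varepsilon(0)\to u_0$ in $H^s$ as $\varepsilon\to0$. Then $u_\varepsilon(t)\to\Phi_t(u_0)$ in $H^s$, uniformly for $t\in[0,T]$. In particular, the inviscid limit for (1.1) holds for every datum in $H^{-1}(\mathbb R)$ or $H^{-1}(\mathbb T)$.*

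**Remark 1.4.** The exponent $-1$ cannot be lowered. Suppose that, for some $s<-1$, smooth data converging in $H^s$ always gave solutions converging in $C([0,T];H^s)$ as $\varepsilon\to0$. Letting $\varepsilon$ tend to zero fast enough, we would obtain a continuous extension of the KdV flow to $H^s$. This contradicts [M1, M2].

**Remark 1.5.** On $\mathbb T$, the corollary covers finite measures and almost every realisation of white noise. If $\beta=0$, we may apply (ii) to the set in (i). This shows that $u(t_0+t)-\Phi_t(u(t_0))\to0$ in $H^s$, uniformly for $t\in[0,T]$ and for all $t_0\ge0$. We do not obtain a rate of convergence. Nor do we prove well-posedness of (1.2) in $H^{-1}$ for fixed $\varepsilon$ and $a<1$.

**Remark 1.6.** We use the following earlier ideas.

- The Miura–Gardner map [MGK] was used at $H^{-1}$ regularity in [KT, BK].
- The quantity $\|w\|_{L^2}^2$ is a form of the conserved quantity $\alpha(\kappa)$ of [KV], and our unknown $\theta$ is the reciprocal Green's function used there.
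- Combining equicontinuity with a commuting approximation of KdV is the method of [KV].
- The Bäcklund transformation is classical [WE], and its role as a discretisation of KdV is known at a formal level [LB, NC].

The contribution here is the convergence of this discretisation in $H^{-1}$, together with the estimates that make it stable under dissipation.

## 2. Preliminaries

### 2.1. Notations

We write $f'=\partial_xf$ and $\tau_yf=f(\cdot+y)$. The norm and inner product of $L^2$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. On $\mathbb T$, integrals in $\xi$ are sums over $2\pi\mathbb Z$. Let $\Omega$ be the multiplier with symbol $\omega$. Implicit constants may depend on $a$, $C_0$, $s$ and any indicated subscripts.

For real $k$ with $|k|\ge1$, set
$$\|f\|_{H^{\pm1}_k}^2=\int(\xi^2+4k^2)^{\pm1}|\hat f(\xi)|^2\,d\xi .$$
We norm $H^{\pm1}$ by taking $k=1$. The operators $2k\pm\partial$ are isometries from $H^1_k$ onto $L^2$ and from $L^2$ onto $H^{-1}_k$. The norm $\|f\|_{H^{-1}_k}$ decreases in $|k|$, and $\|f\|_{H^{-1}}\le|k|\,\|f\|_{H^{-1}_k}$.

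If $Q$ is bounded and equicontinuous in $H^s$ with $s<0$, then
$$\lim_{K\to\infty}\ \sup_{q\in Q}\int(K^2+\xi^2)^s|\hat q|^2\,d\xi=0. \tag{2.1}$$

**Lemma 2.1.** *For $|k|\ge1$,*
$$\begin{aligned}
\|fg\|_{H^{-1}_k}&\lesssim|k|^{-1/2}\|f\|\,\|g\|,\\
\|\Omega(fg)\|_{H^{-1}_k}&\lesssim|k|^{-1/2}\big(\|\Omega f\|\,\|g\|+\|f\|\,\|\Omega g\|\big),\\
\|\Omega(fy)\|&\lesssim|k|^{-1/2}\big(\|\Omega f\|\,\|y\|_{H^1_k}+\|f\|\,\|\Omega y\|_{H^1_k}\big).
\end{aligned}$$

*Proof.* In both geometries, $\int(\xi^2+4k^2)^{-1}d\xi\lesssim|k|^{-1}$. Hence
$$\|f\|_{H^{-1}_k}\lesssim|k|^{-1/2}\|\hat f\|_{L^\infty},\qquad \|\hat y\|_{L^1}\lesssim|k|^{-1/2}\|y\|_{H^1_k}.$$
Now use Young's inequality and $\omega(\xi_1+\xi_2)\le2^a(\omega(\xi_1)+\omega(\xi_2))$. ∎

### 2.2. The Miura map

For $|k|\ge1$, consider the equation
$$w'+2kw+w^2=q \tag{2.2}$$
and the open ball
$$\mathfrak B_k=\{q:\|q\|_{H^{-1}_k}<c|k|^{1/2}\}.$$
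The small constant $c>0$ will be decreased finitely many times, depending only on $a$ and $C_0$. Note that $\mathfrak B_k\subset\mathfrak B_{k'}$ if $|k|\le|k'|$.

**Lemma 2.2.**

(i) *For $q\in\mathfrak B_k$, equation (2.2) has exactly one solution $w=w(q;k)$ with $\|w\|\le2c|k|^{1/2}$. Any pair $(w,q)$ satisfying (2.2) and this bound on $w$ obeys*
$$\tfrac12\|q\|_{H^{-1}_k}\le\|w\|\le2\|q\|_{H^{-1}_k}. \tag{2.3}$$

(ii) *The operator $\mathcal L_k=\partial+2k+2w$ maps $L^2$ isomorphically onto $H^{-1}_k$, and its adjoint $\mathcal L_k^*=-\partial+2k+2w$ maps $H^1_k$ isomorphically onto $L^2$. Both inverses have norm at most $2$. The map $q\mapsto w$ is smooth and Lipschitz on $\mathfrak B_k$, with differential $\mathcal L_k^{-1}$.*

(iii) *If also $q,\varphi\in H^\infty$, then $w$ and $y=(\mathcal L_k^*)^{-1}\varphi$ belong to $H^\infty$, and*
$$\|\Omega w\|\lesssim\|\Omega q\|_{H^{-1}_k},\qquad
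\|\Omega y\|_{H^1_k}\lesssim\|\Omega\varphi\|+|k|^{-1/2}\|\Omega w\|\,\|\varphi\|. \tag{2.4}$$

*Proof.* By Lemma 2.1, multiplication by a function of norm at most $2c|k|^{1/2}$ maps $L^2$ to $H^{-1}_k$ with norm $O(c)$. Thus
$$w\mapsto(\partial+2k)^{-1}(q-w^2)$$
is a contraction of the ball in (i), and (2.3) holds. Part (ii) follows from a Neumann series, duality and the implicit function theorem.

The kernel of $(\partial+2k)^{-1}$ is bounded, uniformly for $|k|\ge1$. So if $q\in H^\infty$, then $w\in L^\infty$. Equation (2.2) then gives $w\in H^1$ and, inductively, $w\in H^\infty$. Similarly $y\in H^\infty$. Lemma 2.1 yields
$$\begin{aligned}
\|\Omega w\|&\le\|\Omega q\|_{H^{-1}_k}+Cc\|\Omega w\|,\\
\|\Omega y\|_{H^1_k}&\le\|\Omega\varphi\|+C|k|^{-1/2}\|\Omega w\|\,\|y\|_{H^1_k}+Cc\|\Omega y\|_{H^1_k}.
\end{aligned}$$
Absorbing the last term in each line gives (2.4). ∎

We recall Miura's identity. Let $w$ be smooth, define $q$ by (2.2), and put $z=k+w$, so that $z'+z^2=q+k^2$. Then
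$$X(q)=(\partial+2k+2w)\,Y_k(w), \tag{2.5}$$
where
$$Y_k(w):=(-w''+6kw^2+2w^3)'=(-z''+2z^3-6k^2z)'.$$
To check it, note that $F:=-z''+2z^3-6k^2z$ equals $-q'+2(q-2k^2)z$. Therefore
$$F''+2zF'=-q'''+4q'(z'+z^2)+2(q-2k^2)(z'+z^2)'=X(q).$$

We will compare solutions through a new unknown. For $\mu\ge1$ and $q\in\mathfrak B_\mu$, set
$$\theta(q)=2\mu+w(q;\mu)-w(q;-\mu).$$
We also set
$$\mathcal N(\theta)=\Big(-\theta''+\frac{3(\theta')^2}{2\theta}+\frac{\theta^3}2-6\mu^2\theta\Big)',\qquad r=\max(4,a).$$

**Lemma 2.3.** *Let $q,q_1,q_2\in\mathfrak B_\mu$, and write $\theta_i=\theta(q_i)$. Then $\mu\le\theta(q)\le3\mu$, and*
$$\|\theta_1-\theta_2\|_{H^1}\sim_\mu\|q_1-q_2\|_{H^{-1}},\qquad
\|\mathcal N(\theta_1)-\mathcal N(\theta_2)\|_{H^{-2}}\lesssim_\mu\|\theta_1-\theta_2\|_{H^1}. \tag{2.6}$$
*For every $K\ge1$,*
$$\|\theta_1-\theta_2\|_{H^1}\lesssim_\mu K^{r+1}\|\theta_1-\theta_2\|_{H^{-r}}+\|q_1\|_{H^{-1}_K}+\|q_2\|_{H^{-1}_K}. \tag{2.7}$$
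*If $q\in H^\infty$, then $d\theta(q)X(q)=\mathcal N(\theta(q))$.*

Taking $q_2=0$ in (2.6) shows that $\theta-2\mu$ is bounded in $H^1$, and $\mathcal N(\theta)$ in $H^{-2}$, on $\mathfrak B_\mu$.

*Proof.* Write $w_\pm=w(q;\pm\mu)$. By (2.2),
$$\theta-2\mu=4\mu(4\mu^2-\partial^2)^{-1}q-(\partial+2\mu)^{-1}w_+^2+(\partial-2\mu)^{-1}w_-^2 .$$
Hence
$$\|\theta-2\mu\|_{L^\infty}\lesssim\mu^{1/2}\|q\|_{H^{-1}_\mu}+\|w_+\|^2+\|w_-\|^2\lesssim c\mu,$$
which gives the pointwise bounds. The same formula shows that $\theta$ is Lipschitz into $L^\infty$.

Subtracting the equations for $w_+$ and $w_-$ gives $\theta'=-\theta(w_++w_-)$. Thus $\theta-2\mu$ is Lipschitz into $H^1$, and
$$z_\pm:=\pm\mu+w_\pm=-\frac{\theta'}{2\theta}\pm\frac\theta2 . \tag{2.8}$$
By (2.8) and (2.2), $q$ is in turn a Lipschitz function of $\theta$. The bound on $\mathcal N$ follows from the embeddings $L^1\subset H^{-1}$ and $H^1\subset L^\infty$. This proves (2.6).

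The average of $|e^{i\xi y}-1|^2$ over $|y|\le1/K$ is bounded below for $|\xi|>K$. Since $\theta$ commutes with translations, (2.6) gives
$$\|P_{>K}\theta\|_{H^1}\lesssim\sup_{|y|\le1/K}\|\tau_y\theta-\theta\|_{H^1}
\lesssim_\mu\sup_{|y|\le1/K}\|\tau_yq-q\|_{H^{-1}}\lesssim\|q\|_{H^{-1}_K}.$$
Splitting $\theta_1-\theta_2$ at frequency $K$ proves (2.7).

Finally, (2.5) gives
$$d\theta(q)X(q)=\big(-\theta''+2(z_+^3-z_-^3)-6\mu^2\theta\big)'.$$
By (2.8), this equals $\mathcal N(\theta)$. ∎

### 2.3. The Bäcklund transformation

For $\kappa\ge1$ and $q\in\mathfrak B_\kappa$, let $w=w(q;\kappa)$ and define
$$B_\kappa q=q-2w'=-w'+2\kappa w+w^2,\qquad S_\kappa q=\tau_{1/\kappa}B_\kappa q .$$
These maps are smooth from $\mathfrak B_\kappa$ to $H^{-1}$, and they preserve membership in $H^\infty$.

The pair $(-w,B_\kappa q)$ satisfies (2.2) with $k=-\kappa$, and $Y_{-\kappa}(-w)=-Y_\kappa(w)$. So for smooth $q$, two applications of (2.5) give
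$$X(B_\kappa q)=(-\partial+2\kappa+2w)Y_\kappa(w)=dB_\kappa(q)X(q).$$
Since $X$ commutes with translations,
$$dS_\kappa(q)X(q)=X(S_\kappa q). \tag{2.9}$$

**Lemma 2.4.** *Let $q\in H^\infty\cap\mathfrak B_\kappa\cap\mathfrak B_k$ with $|k|\ne\kappa$. Put*
$$v=\kappa+w(q;\kappa),\qquad z=k+w(q;k),\qquad g_k=v-z.$$
*Then $g_k$ has no zeros. The function $\tilde w$ defined by*
$$k+\tilde w=z+\frac{g_k'}{g_k}=\frac{\kappa^2-k^2}{g_k}-v \tag{2.10}$$
*solves $\tilde w'+2k\tilde w+\tilde w^2=B_\kappa q$, and $\|\tilde w\|=\|w(q;k)\|$.*

*Proof.* Write $g=g_k$ and $\lambda=\kappa^2-k^2$. Subtracting the Riccati equations for $v$ and $z$ gives
$$g'=\lambda-(v+z)g .$$
At every zero of $g$ we have $g'=\lambda\ne0$, so $g$ can cross zero in only one direction. On $\mathbb T$ this excludes zeros. It does so on $\mathbb R$ as well, since $g\to\kappa-k\ne0$ at both ends. The equation for $g$ also gives the second equality in (2.10).

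Let $\tilde z=\lambda/g-v$. Using $g'=\lambda-(2v-g)g$, we compute
$$\tilde z'+\tilde z^2=v^2-v'-\lambda=B_\kappa q+k^2 .$$
This is the equation for $\tilde w$. Subtracting from it the equation for $w(q;k)$, we obtain
$$\tilde w^2-w(q;k)^2=-\big(2w(q;\kappa)+g'/g+2k\log|g|\big)'.$$
The right-hand side has integral zero on $\mathcal M$. ∎

In particular, if $B_\kappa q\in\mathfrak B_k$, then $\tilde w=w(B_\kappa q;k)$ by the uniqueness in Lemma 2.2.

**Lemma 2.5.** *Let $\mu\ge1$, $\kappa\ge2\mu$ and $\|q\|_{H^{-1}_\mu}<\frac c4\mu^{1/2}$. Then all iterates $S_\kappa^jq$ are defined and lie in $\mathfrak B_\mu$. Moreover,*
$$\|S_\kappa^jq\|_{H^{-1}_K}\le4\|q\|_{H^{-1}_K}\qquad\text{for all }j\ge0\text{ and }K\ge\mu .$$

*Proof.* First let $q\in H^\infty$. Suppose that $S_\kappa^jq\in\mathfrak B_\mu$, and that $\|w(S_\kappa^jq;K)\|=\|w(q;K)\|$ for all $K\ge\mu$ with $K\ne\kappa$. Lemma 2.4 with $k=\mu$ and (2.3) give
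$$\|S_\kappa^{j+1}q\|_{H^{-1}_\mu}\le2\|w(q;\mu)\|\le4\|q\|_{H^{-1}_\mu}<c\mu^{1/2}.$$
Thus $S_\kappa^{j+1}q\in\mathfrak B_\mu$, and Lemma 2.4 with $k=K$ completes the induction.

The estimate for $K\ne\kappa$ now follows from (2.3), and the case $K=\kappa$ follows by continuity in $K$. For general $q$, apply this to $P_{\le N}q$ and let $N\to\infty$, using the continuity of $S_\kappa$ on $\mathfrak B_\kappa$. ∎

### 2.4. Uniform energy estimates

**Proposition 2.6.** *Let $\kappa\ge1$, let $u$ solve (1.2), and set $w=w(u(t);\kappa)$. At every time $t>0$ with $u(t)\in\mathfrak B_\kappa$,*
$$\frac d{dt}\|w\|^2+\frac\varepsilon{C_0}\|\Omega u\|_{H^{-1}_\kappa}^2\le8C_0\beta^2\varepsilon\,\|w\|^2 .$$

*Proof.* By Lemma 2.2 and (2.5),
$$\partial_tw=Y_\kappa(w)-\varepsilon\mathcal L_\kappa^{-1}Au .$$
Since $\langle w,Y_\kappa(w)\rangle=0$, we have
$$\frac d{dt}\|w\|^2=-2\varepsilon\langle y,Au\rangle,\qquad y=(\mathcal L_\kappa^*)^{-1}w .$$

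Let $y_0=(4\kappa^2-\partial^2)^{-1}u$. By (1.3),
$$\langle y_0,Au\rangle=\int\frac{\operatorname{Re}m(\xi)\,|\hat u|^2}{\xi^2+4\kappa^2}\,d\xi
\ge C_0^{-1}\|\Omega u\|_{H^{-1}_\kappa}^2-C_0\beta^2\|u\|_{H^{-1}_\kappa}^2 .$$
The equations $(2\kappa-\partial)y=w-2wy$ and $(2\kappa+\partial)w=u-w^2$ give
$$y-y_0=-(4\kappa^2-\partial^2)^{-1}(w^2)-2(2\kappa-\partial)^{-1}(wy).$$
By Lemma 2.2, $\|y\|_{H^1_\kappa}\le2\|w\|$ and $\|\Omega y\|_{H^1_\kappa}\lesssim\|\Omega w\|$. Lemma 2.1 and (2.4) then yield
$$\|\Omega(y-y_0)\|_{H^1_\kappa}\lesssim\kappa^{-1/2}\|w\|\,\|\Omega w\|\lesssim c\,\|\Omega u\|_{H^{-1}_\kappa}.$$
Since $|m|\le C_0\omega^2$, we obtain, for $c$ small,
$$|\langle y-y_0,Au\rangle|\le\frac1{2C_0}\|\Omega u\|_{H^{-1}_\kappa}^2 .$$
Combining these bounds with (2.3) proves the proposition. ∎

### 2.5. Uniform difference estimates

We next show that one application of $S_\kappa$ advances $\theta$ by one time step of KdV. Set
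$$h=\frac1{12\kappa^3}.$$

**Proposition 2.7.** *Let $\kappa\ge2\mu$, and suppose that $q$ and $S_\kappa q$ belong to $\mathfrak B_\mu$. Then*
$$\big\|\theta(S_\kappa q)-\theta(q)-h\,\mathcal N(\theta(q))\big\|_{H^{-4}}\lesssim_\mu h\big(\|q\|_{H^{-1}_\kappa}+\kappa^{-1}\big).$$

*Proof.* By density we may assume that $q\in H^\infty$. Write
$$\theta=\theta(q),\qquad \tilde\theta=\theta(B_\kappa q),\qquad \delta=(\kappa^2-\mu^2)^{-1/2},\qquad \eta=\|q\|_{H^{-1}_\kappa}+\kappa^{-1}.$$
Then $\delta\sim\kappa^{-1}$. All constants below may depend on $\mu$.

We first derive an exact relation between $\theta$ and $\tilde\theta$. The functions $g_{\pm\mu}$ of Lemma 2.4 are positive. Indeed, they have no zeros, they have positive limits on $\mathbb R$, and on $\mathbb T$ their means are at least $\kappa-\mu-4c\kappa^{1/2}>0$. Since $g_{-\mu}-g_\mu=\theta$, the two expressions in (2.10) give
$$\tilde\theta-\theta=-\Big(\log\frac{g_{-\mu}}{g_\mu}\Big)',\qquad
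\tilde\theta=\frac{\theta}{\delta^2g_\mu g_{-\mu}} .$$
Put $\sigma=(\theta\tilde\theta)^{1/2}$. Then
$$2\sinh\Big(\frac12\log\frac{g_{-\mu}}{g_\mu}\Big)=\frac{\theta}{\sqrt{g_\mu g_{-\mu}}}=\delta\sigma .$$
Consequently,
$$\Delta:=\tilde\theta-\theta=-\frac{\delta\sigma'}{\sqrt{1+\delta^2\sigma^2/4}} . \tag{2.11}$$

We now expand (2.11) in $\delta$. Since $\|B_\kappa q-q\|_{H^{-1}}\le2\|w(q;\kappa)\|\lesssim\eta$, Lemma 2.3 gives
$$\|\Delta\|_{H^1}+\|\sigma-\theta\|_{H^1}\lesssim\eta .$$
Hence (2.11) implies
$$\|\delta^{-1}\Delta+\theta'\|\lesssim\eta,\qquad
\Delta=-\delta\sigma'+\frac{\delta^3}{24}(\sigma^3)'+O_{L^2}(\delta^5).$$
With $\bar\theta=\frac12(\theta+\tilde\theta)$, we also have
$$\sigma=\bar\theta-\frac{\Delta^2}{4(\bar\theta+\sigma)}
=\bar\theta-\delta^2\frac{(\theta')^2}{8\theta}+O_{L^1}(\delta^2\eta).$$
Inserting this into the expansion of $\Delta$, we obtain
$$\Big(1+\frac\delta2\partial\Big)\tilde\theta=\Big(1-\frac\delta2\partial\Big)\theta
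+\frac{\delta^3}{12}\Big(\frac{3(\theta')^2}{2\theta}+\frac{\theta^3}2\Big)'+O_{H^{-2}}(\delta^3\eta). \tag{2.12}$$

Apply $\tau_{1/\kappa}(1+\frac\delta2\partial)^{-1}$ to (2.12). The left-hand side becomes $\theta(S_\kappa q)$. The symbol of this operator is bounded by $1$ and equals $1+O(\delta|\xi|)$. It therefore changes the second term on the right by $O_{H^{-3}}(\delta^4)$.

For the first term, use $\kappa^{-1}=\delta-\frac12\mu^2\delta^3+O(\delta^5)$ to get
$$e^{i\xi/\kappa}\,\frac{1-i\delta\xi/2}{1+i\delta\xi/2}
=1+\frac{\delta^3}{12}\big(i\xi^3-6\mu^2i\xi\big)+O\big(\delta^5(1+|\xi|)^5\big).$$
This is a Taylor expansion for $\delta|\xi|\le1$, and it is trivial for $\delta|\xi|>1$. Since $\theta-2\mu$ is bounded in $H^1$, we conclude that
$$\theta(S_\kappa q)=\theta+\frac{\delta^3}{12}\,\mathcal N(\theta)+O_{H^{-4}}(\delta^3\eta).$$
Finally, $\delta^3/12=h(1+O(\kappa^{-2}))$. ∎

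## 3. Convergence of the KdV–Burgers-type equations

### 3.1. Uniform control on the solutions

**Proposition 3.1.** *Let $u$ solve (1.2) on $[0,T]$ with $0\le\varepsilon\le1$. Set*
$$\Lambda=4e^{4C_0\beta^2T},\qquad \kappa_0=1+c^{-2}\Lambda^2\|u(0)\|_{H^{-1}}^2 .$$
*For every $\kappa\ge\kappa_0$,*
$$\sup_{0\le t\le T}\|u(t)\|_{H^{-1}_\kappa}\le\Lambda\|u(0)\|_{H^{-1}_\kappa},\qquad
\varepsilon\int_0^T\|\Omega u\|_{H^{-1}_\kappa}^2\,dt\le C_0\Lambda^2\|u(0)\|_{H^{-1}_\kappa}^2 . \tag{3.1}$$

*Proof.* As long as $u(t)\in\mathfrak B_\kappa$, both bounds follow from Proposition 2.6, Gronwall's inequality and (2.3). Since $\Lambda\|u(0)\|_{H^{-1}_\kappa}<c\kappa^{1/2}$, the first bound prevents the continuous curve $u(t)$ from reaching the boundary of $\mathfrak B_\kappa$. ∎

*Proof of Theorem 1.2 (i).* Let $K\ge\kappa_0$ for all data in $Q$, and first let $-1<s<0$. Summing (3.1) over $\kappa=2^jK$, $j\ge0$, gives
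$$\|P_{>K}u(t)\|_{H^s}^2\lesssim\sum_\kappa\kappa^{2s+2}\|u(t)\|_{H^{-1}_\kappa}^2
\lesssim\Lambda^2\int(K^2+\xi^2)^s|\widehat{u(0)}|^2\,d\xi . \tag{3.2}$$
For $s=-1$, the bound between the outer terms follows directly from (3.1). Also,
$$\|P_{\le K}u(t)\|_{H^s}\lesssim K^{s+2}\Lambda\|u(0)\|_{H^{-1}} .$$
Boundedness follows by fixing $K$, and equicontinuity follows from (2.1). If $\beta=0$, then $\Lambda=4$ for every $T$. ∎

The first bound in (3.1), and hence (3.2), also holds for $\Phi_t(u_0)$. To see this, approximate $u_0$ by $P_{\le N}u_0$ and use Lemma 1.1 (i).

Equicontinuity rules out anomalous dissipation.

**Lemma 3.2.** *Let $Q\subset H^{-1}$ be bounded and equicontinuous. Then*
$$\lim_{\varepsilon\to0}\ \sup_{u\in\mathcal U_\varepsilon}\ \varepsilon\int_0^T\|\Omega u\|_{H^{-1}}^2\,dt=0 .$$

*Proof.* Splitting at frequency $\kappa$ gives
$$\|\Omega u\|_{H^{-1}}^2\lesssim\|\Omega u\|_{H^{-1}_\kappa}^2+\omega(\kappa)^2\|u\|_{H^{-1}}^2 .$$
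By Proposition 3.1, for large $\kappa$ the supremum is at most
$$C\sup_{q\in Q}\|q\|_{H^{-1}_\kappa}^2+C\varepsilon\,\omega(\kappa)^2,$$
where $C$ does not depend on $\kappa$ or $\varepsilon$. Let $\varepsilon\to0$ and then $\kappa\to\infty$, using (2.1). ∎

For completeness, we record the existence statement made in Subsection 1.3. It is not used below.

**Lemma 3.3.** *For $\varepsilon>0$, every datum in $H^\infty$ has a global solution of (1.2).*

*Proof.* Since $\operatorname{Re}m$ is bounded below, the classical energy method gives a local $H^\infty$ solution. It continues as long as $\int\|u'\|_{L^\infty}dt$ is finite. We bound this integral on bounded time intervals.

The $L^2$ identity bounds $\|u\|$ and $\int\|\Omega u\|^2dt$. For the Hamiltonian $H=\int(\frac12(u')^2+u^3)\,dx$, Lemma 2.1's frequency splitting and $\|\hat u\|_{L^1}\lesssim\|u\|_{H^1}$ give
$$\frac{dH}{dt}+\frac\varepsilon{C_0}\|\Omega u'\|^2\lesssim_\beta\|u'\|^2+\|u\|_{H^1}\|\Omega u\|^2 .$$
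Gronwall's inequality then bounds $\|u\|_{H^1}$ and $\int\|\Omega u'\|^2dt$. This suffices if $a>\frac12$.

If $a\le\frac12$, then $\|Au\|$ is bounded. The KdV conserved quantity $\int(\frac12(u'')^2+5u(u')^2+\frac52u^4)\,dx$ then has time derivative at most $C(1+\|u''\|^2)$. This bounds $\|u\|_{H^2}$. ∎

### 3.2. The inviscid limit

The main step is to approximate all solutions with small viscosity by one discrete dynamics.

**Proposition 3.4.** *Let $Q\subset H^{-1}$ be bounded and equicontinuous, and let $T,\eta>0$. For every sufficiently large $\kappa$, there is $\varepsilon_0>0$ such that*
$$\sup_{0\le t\le T}\big\|u(t)-S_\kappa^{\lfloor t/h\rfloor}u(0)\big\|_{H^{-1}}\le\eta$$
*for all $0\le\varepsilon\le\varepsilon_0$ and all $u\in\mathcal U_\varepsilon$.*

Before proving it, we estimate the effect of the perturbation after $j$ Bäcklund steps. The constant may be very large. What matters is that the bound is only quadratic in $\|\Omega q\|_{H^{-1}}$, so that Lemma 3.2 applies.

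**Lemma 3.5.** *Let $q\in H^\infty$ satisfy the hypotheses of Lemma 2.5. Then, for every $j\ge0$,*
$$\big\|d(\theta\circ S_\kappa^j)(q)\,Aq\big\|_{H^{-r}}\le C(\mu,\kappa,j,\beta)\big(1+\|\Omega q\|_{H^{-1}}^2\big).$$

*Proof.* All constants may depend on $\mu$, $\kappa$, $j$ and $\beta$. Put $q_i=S_\kappa^iq$ and $R=1+\|\Omega q\|_{H^{-1}}$. By the definition of $B_\kappa$ and (2.4),
$$\|\Omega q_{i+1}\|_{H^{-1}}\lesssim\|\Omega q_i\|_{H^{-1}} .$$
Hence $\|\Omega w(q_i;k)\|\lesssim R$ for $i\le j$ and $k\in\{\kappa,\mu,-\mu\}$.

Let $\varphi\in H^\infty$ with $\|\varphi\|_{H^r}\le1$. Since $r\ge a$, we have $\|\Omega\varphi\|\lesssim1$. By the chain rule and Lemma 2.2 (ii),
$$\langle\varphi,d(\theta\circ S_\kappa^j)(q)f\rangle=\langle y_0,f\rangle,$$
where the $y_i$ are defined by the backward recursion
$$y_j=(\mathcal L_\mu^*)^{-1}\varphi-(\mathcal L_{-\mu}^*)^{-1}\varphi,\qquad
y_i=\tau_{-1/\kappa}y_{i+1}+2(\mathcal L_\kappa^*)^{-1}\tau_{-1/\kappa}y_{i+1}' .$$
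Here $\mathcal L_{\pm\mu}$ are formed from $q_j$, and $\mathcal L_\kappa$ from $q_i$.

Lemma 2.2 gives $\|y_j\|_{H^1}\lesssim1$ and $\|\Omega y_j\|_{H^1}\lesssim R$. It also gives
$$\|y_i\|_{H^1}\lesssim\|y_{i+1}\|_{H^1},\qquad
\|\Omega y_i\|_{H^1}\lesssim\|\Omega y_{i+1}\|_{H^1}+R\,\|y_{i+1}\|_{H^1}.$$
By induction, $\|\Omega y_0\|_{H^1}\lesssim R$. Therefore
$$|\langle y_0,Aq\rangle|\le C_0\|\Omega y_0\|_{H^1}\|\Omega q\|_{H^{-1}}\lesssim R^2 .$$
Taking the supremum over $\varphi$ finishes the proof. ∎

*Proof of Proposition 3.4.* Fix $\mu\ge1$ so large that
$$\Lambda\sup_{q\in Q}\|q\|_{H^{-1}}<\tfrac c4\mu^{1/2},$$
and so that $\mu\ge\kappa_0$ for all data in $Q$. Set
$$\rho(K)=4\Lambda\sup_{q\in Q}\|q\|_{H^{-1}_K}.$$
By (2.1), $\rho(K)\to0$ as $K\to\infty$.

Let $\kappa\ge2\mu$ and $u\in\mathcal U_\varepsilon$. Proposition 3.1 and Lemma 2.5 show that $S_\kappa^ju(t)\in\mathfrak B_\mu$ and
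$$\|S_\kappa^ju(t)\|_{H^{-1}_K}\le\rho(K)\qquad\text{for all }j\ge0,\ t\in[0,T],\ K\ge\mu . \tag{3.3}$$
In the rest of the proof, implicit constants may depend on $\mu$ and $T$. They do not depend on $\kappa$, $\varepsilon$, $j$, $u$ or the frequency cutoffs $K_1,K_2\ge\mu$.

Let $\theta_j(t)=\theta(S_\kappa^ju(t))$. By (2.9) and Lemma 2.3, for $t>0$,
$$\partial_t\theta_j=\mathcal N(\theta_j)+e_j,\qquad
e_j=-\varepsilon\,d(\theta\circ S_\kappa^j)(u)\,Au . \tag{3.4}$$
Define
$$D=\int_0^T\max_{j\le T/h}\|e_j(t)\|_{H^{-r}}\,dt .$$
By Lemmas 3.5 and 3.2, for each fixed $\kappa$,
$$D\to0\quad\text{as }\varepsilon\to0,\quad\text{uniformly in }u\in\mathcal U_\varepsilon . \tag{3.5}$$
If $\varepsilon=0$, then $D=0$.

We first control the variation of $\theta_j$ over one time step. Let $j\le T/h$ and $|t-t'|\le h$. Since $\mathcal N(\theta_j)$ is bounded in $H^{-2}$, equation (3.4) gives
$$\|\theta_j(t)-\theta_j(t')\|_{H^{-r}}\lesssim h+D . \tag{3.6}$$
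By (2.6), (2.7) and (3.3), it follows that
$$\|\mathcal N(\theta_j(t))-\mathcal N(\theta_j(t'))\|_{H^{-2}}\lesssim\gamma:=K_2^{r+1}(h+D)+\rho(K_2). \tag{3.7}$$

Next we exchange one time step for one Bäcklund step. Let $t_i=ih$ with $t_{i+1}\le T$. By (3.4),
$$\begin{aligned}
\theta_j(t_{i+1})-\theta_{j+1}(t_i)={}&\int_{t_i}^{t_{i+1}}\big[\mathcal N(\theta_j(t))-\mathcal N(\theta_j(t_i))\big]\,dt+\int_{t_i}^{t_{i+1}}e_j\,dt\\
&-\big[\theta_{j+1}(t_i)-\theta_j(t_i)-h\,\mathcal N(\theta_j(t_i))\big].
\end{aligned}$$
We bound the first integral by (3.7). We bound the last bracket by Proposition 2.7, applied to $S_\kappa^ju(t_i)$, and by (3.3). This gives
$$\|\theta_j(t_{i+1})-\theta_{j+1}(t_i)\|_{H^{-r}}
\lesssim h\big(\gamma+\rho(\kappa)+\kappa^{-1}\big)+\int_{t_i}^{t_{i+1}}\|e_j\|_{H^{-r}}\,dt . \tag{3.8}$$

Now fix $t\in[0,T]$ and let $n=\lfloor t/h\rfloor$. We have the telescoping identity
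$$\theta_0(t_n)-\theta_n(0)=\sum_{i=0}^{n-1}\big[\theta_{n-1-i}(t_{i+1})-\theta_{n-i}(t_i)\big].$$
Sum (3.8) with $j=n-1-i$, and use (3.6) between $t_n$ and $t$. Since $nh\le T$ and $h+D\le\gamma$, we obtain
$$\|\theta(u(t))-\theta(S_\kappa^nu(0))\|_{H^{-r}}\lesssim\gamma+\rho(\kappa)+\kappa^{-1}.$$
A second use of (2.6), (2.7) and (3.3) returns us to the original norm:
$$\|u(t)-S_\kappa^nu(0)\|_{H^{-1}}\lesssim\rho(K_1)+K_1^{r+1}\Big[\rho(K_2)+K_2^{r+1}(h+D)+\rho(\kappa)+\kappa^{-1}\Big].$$

It remains to choose the parameters. First take $K_1$ large, and then $K_2$ large. For all sufficiently large $\kappa$, the terms not containing $D$ then contribute at most $\eta/2$. For each such $\kappa$, (3.5) provides $\varepsilon_0>0$ for which the term containing $D$ contributes at most $\eta/2$. ∎

*Proof of Theorem 1.2 (ii).* The set
$$\tilde Q=Q\cup\{P_{\le N}q:q\in Q,\ N\ge1\}$$
is bounded and equicontinuous in $H^{-1}$. Given $\eta>0$, choose $\kappa$ and $\varepsilon_0$ from Proposition 3.4 for $\tilde Q$.

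Let $\varepsilon\le\varepsilon_0$, $u\in\mathcal U_\varepsilon$, $u_0=u(0)$ and $n=\lfloor t/h\rfloor$. Apply the proposition to $u$, and to the smooth KdV solution with datum $P_{\le N}u_0$. Let $N\to\infty$ in the second bound, using Lemma 1.1 (i) and the continuity of $S_\kappa^n$. For all $t\in[0,T]$ we obtain
$$\|u(t)-S_\kappa^nu_0\|_{H^{-1}}\le\eta,\qquad \|\Phi_t(u_0)-S_\kappa^nu_0\|_{H^{-1}}\le\eta . \tag{3.9}$$
This proves the case $s=-1$.

For $-1<s<0$, we have
$$\|u(t)-\Phi_t(u_0)\|_{H^s}\lesssim K^{s+1}\|u(t)-\Phi_t(u_0)\|_{H^{-1}}+\|P_{>K}u(t)\|_{H^s}+\|P_{>K}\Phi_t(u_0)\|_{H^s}.$$
By (3.2) and (2.1), the last two terms tend to zero as $K\to\infty$, uniformly in $\varepsilon$, $u$ and $t$. We conclude by letting $\varepsilon\to0$ and then $K\to\infty$. ∎

**Remark 3.6.** The second bound in (3.9) holds for all sufficiently large $\kappa$. It therefore gives a product formula for the KdV flow: for every $u_0\in H^{-1}$,
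$$\Phi_t(u_0)=\lim_{\kappa\to\infty}S_\kappa^{\lfloor12\kappa^3t\rfloor}u_0\quad\text{in }H^{-1},$$
locally uniformly in $t\ge0$.

*Proof of Corollary 1.3.* Let $\varepsilon_n\to0$. The set $Q=\{u_{\varepsilon_n}(0):n\ge1\}\cup\{u_0\}$ is compact in $H^s$. By Theorem 1.2,
$$u_{\varepsilon_n}(t)-\Phi_t(u_{\varepsilon_n}(0))\to0\quad\text{in }H^s,$$
uniformly on $[0,T]$. By Lemma 1.1 (i), $\Phi_t(u_{\varepsilon_n}(0))\to\Phi_t(u_0)$ in $H^{-1}$, uniformly on $[0,T]$. The tail bound (3.2) upgrades this convergence to $H^s$. ∎

## References

[BK] T. Buckmaster, H. Koch, *The Korteweg–de Vries equation at $H^{-1}$ regularity*, Ann. Inst. H. Poincaré Anal. Non Linéaire 32 (2015).

[Ch] M. Christ, *Nonuniqueness of weak solutions of the nonlinear Schrödinger equation*, arXiv:math/0503366, §2.7.

[CCT] M. Christ, J. Colliander, T. Tao, *Asymptotics, frequency modulation, and low regularity ill-posedness for canonical defocusing equations*, Amer. J. Math. 125 (2003).

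[GW] Z. Guo, B. Wang, *Global well-posedness and inviscid limit for the Korteweg–de Vries–Burgers equation*, J. Differential Equations 246 (2009).

[Jo] R. S. Johnson, *A non-linear equation incorporating damping and dispersion*, J. Fluid Mech. 42 (1970).

[KT] T. Kappeler, P. Topalov, *Global wellposedness of KdV in $H^{-1}(\mathbb T,\mathbb R)$*, Duke Math. J. 135 (2006).

[KV] R. Killip, M. Vişan, *KdV is well-posed in $H^{-1}$*, Ann. of Math. 190 (2019).

[KL] H. Koch, R. Liu, *The Fermi–Pasta–Ulam system and the Korteweg–de Vries equation: a low-regularity continuum limit*, arXiv:2609.27190.

[LB] D. Levi, R. Benguria, *Bäcklund transformations and nonlinear differential difference equations*, Proc. Natl. Acad. Sci. USA 77 (1980).

[Li] G. Li, *Deep-water and shallow-water limits of the intermediate long wave equation*, Nonlinearity 37 (2024).

[MGK] R. M. Miura, C. S. Gardner, M. D. Kruskal, *Korteweg–de Vries equation and generalizations. II*, J. Math. Phys. 9 (1968).

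[M1] L. Molinet, *A note on ill posedness for the KdV equation*, Differential Integral Equations 24 (2011).

[M2] L. Molinet, *Sharp ill-posedness results for the KdV and mKdV equations on the torus*, Adv. Math. 230 (2012).

[MR] L. Molinet, F. Ribaud, *On the low regularity of the Korteweg–de Vries–Burgers equation*, Int. Math. Res. Not. (2002), no. 37.

[MV1] L. Molinet, S. Vento, *Sharp ill-posedness and well-posedness results for the KdV–Burgers equation: the real line case*, Ann. Sc. Norm. Super. Pisa Cl. Sci. 10 (2011).

[MV2] L. Molinet, S. Vento, *Sharp ill-posedness and well-posedness results for the KdV–Burgers equation: the periodic case*, Trans. Amer. Math. Soc. 365 (2013).

[NC] F. Nijhoff, H. Capel, *The discrete Korteweg–de Vries equation*, Acta Appl. Math. 39 (1995).

[OS] E. Ott, R. N. Sudan, *Damping of solitary waves*, Phys. Fluids 13 (1970).

[WE] H. D. Wahlquist, F. B. Estabrook, *Bäcklund transformation for solutions of the Korteweg–de Vries equation*, Phys. Rev. Lett. 31 (1973).
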